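\documentclass[12pt]{article}

\usepackage[a4paper, margin=2.6cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textbf{(\roman*)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{On the maximum spectral radius of $\kappa$-connected\\ graphs with a prescribed order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The connected graphs with $n$ vertices and $m$ edges that have the largest spectral radius are now known. We study the same problem for $\kappa$-connected graphs. For $\kappa = 2$, we solve it for all $n$ and $m$: an extremal graph is a subdivided book if $m \le 2n - 3$, and one of three explicit graphs otherwise. For every fixed $\kappa \ge 2$ and all $n$ and $m$, we find the smallest gap in the Hong--Shu--Fang--Nikiforov inequality up to an additive constant. We also describe the structure of the extremal graphs when $n$ is large and $m \ge \kappa n - \binom{\kappa + 1}{2}$.
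\end{abstract}

\bigskip\noindent
{\bf Keywords:} spectral radius, $2$-connected graph, connectivity, threshold graph.

\bigskip\noindent
{\bf Mathematics Subject Classification:} 05C50, 05C35, 05C40.

\section{Introduction}

All graphs in this paper are finite, simple and undirected. The \emph{spectral radius} $\rho(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$. We write $N(v)$ for the neighborhood of a vertex $v$, $d_v$ for its degree, and $\lor$ and $+$ for the join and disjoint union. A graph is a \emph{threshold graph} if its vertices can be numbered so that $N(j) \setminus \{i\} \subseteq N(i)$ whenever $i < j$. To \emph{pad} a graph is to add some, possibly zero, isolated vertices to it.

For $f \in \mathbb{N}_0$, write $f = \binom{k_f}{2} + t_f$ with $0 \le t_f < k_f$. The \emph{quasi-complete graph} $Q_f$ consists of $K_{k_f}$ and, if $t_f \ge 1$, one more vertex of degree $t_f$. Let $S_f = K_{1, f}$. Brualdi and Hoffman proved the following result for $t_f = 0$, and Rowlinson proved it in general.

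\begin{theorem}[\cite{BH, Row}]\label{row_th}
Up to isolated vertices, $Q_f$ is the only graph of maximum spectral radius among the graphs with $f$ edges.
\end{theorem}

Let $\mathcal{C}^\kappa_{n, e}$ be the set of $\kappa$-connected graphs of order $n$ and size
\[
    m = \kappa n - \tbinom{\kappa + 1}{2} + e .
\]
We always assume that this set is nonempty, and we call its members of maximum spectral radius \emph{extremal}. For $e \ge 0$, let $\mathcal{D}^\kappa_{n, e}$ be the join of $K_\kappa$ with $Q_e$ padded to order $n - \kappa$. If $n \ge e + \kappa + 1$, define $\mathcal{V}^\kappa_{n, e}$ in the same way from $S_e$.

Brualdi and Solheid \cite{BS} asked for the extremal graphs of $\mathcal{C}^1_{n, e}$ in 1986 and showed that they are threshold graphs. Cvetkovi\'c and Rowlinson \cite{CR} settled the case where $n$ is large in terms of $e$, and Bell \cite{Bell} settled the case $t_e = 0$. In 2025, Damnjanovi\'c found an exact criterion for comparing $\mathcal{D}^1_{n, e}$ with $\mathcal{V}^1_{n, e}$ and proved the next theorem.

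\begin{theorem}[\cite{Dam}]
If $4 \le e \le 130$, then every extremal graph of $\mathcal{C}^1_{n, e}$ is $\mathcal{D}^1_{n, e}$ or $\mathcal{V}^1_{n, e}$. If $e > 130$ and $n \ge e + 2 + 13\sqrt{e}$, then $\mathcal{V}^1_{n, e}$ is the only extremal graph.
\end{theorem}

In 2026, Stevanovi\'c removed the restrictions on $n$ and $e$ with a computer-assisted proof.

\begin{theorem}[\cite{Ste}]
Every extremal graph of $\mathcal{C}^1_{n, e}$ is $\mathcal{D}^1_{n, e}$ or $\mathcal{V}^1_{n, e}$.
\end{theorem}

We extend these results to higher connectivity. Two things change when $\kappa \ge 2$. The parameter $e$ can be negative, and even for $e \ge 0$ an extremal graph need not be a threshold graph or have any dominating vertex. The general bound available here is that of Hong, Shu and Fang \cite{HSF} and Nikiforov \cite{Nik}, by which a graph of minimum degree at least $\kappa$ satisfies
\begin{equation}\label{hsf}
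    D(G) := 2m - \kappa n - (\rho(G) + 1)(\rho(G) - \kappa) \ge 0 .
\end{equation}

For $\kappa = 2$, we have $m = 2n - 3 + e$, and two more graphs are needed. If $e \le 0$, let $\mathcal{B}_{n, e}$ be obtained from the book $K_2 \lor (n - 2 + e) K_1$ by subdividing $-e$ times one edge at a vertex of degree two. If $e \ge 1$, write
\begin{equation}\label{kstar}
    n + e - 4 = \tbinom{k^* + 1}{2} + t^*, \qquad 0 \le t^* \le k^* .
\end{equation}
Provided $n \ge k^* + 5$, let $\mathcal{E}_{n, e}$ be obtained from $K_{t^* + 2} \lor (K_{k^* - t^*} + K_1)$ by joining two vertices of $K_{t^* + 2}$ by a path through $n - k^* - 3$ new vertices. Our first result covers every order and size, and its proof does not use a computer.

\begin{theorem}\label{two_th}
Let $G$ be an extremal graph of $\mathcal{C}^2_{n, e}$.
\begin{enumerate}
    \item If $e \le 0$, then $G \cong \mathcal{B}_{n, e}$.
    \item If $e \ge 1$, then $G$ is isomorphic to $\mathcal{D}^2_{n, e}$, $\mathcal{V}^2_{n, e}$ or $\mathcal{E}_{n, e}$.
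\end{enumerate}
\end{theorem}

Lemma \ref{cost_lemma} gives an explicit equation for the spectral radius of each of these graphs, which decides between them for any given $n$ and $e$.

For general $\kappa \ge 2$, let
\[
    \tau(N) = \begin{cases} \kappa N - \binom{N}{2}, & 0 \le N \le \kappa,\\ \lceil \kappa (N + 1) / 2 \rceil, & N \ge \kappa. \end{cases}
\]
This is the least number of edges needed to attach $N$ new vertices to a $\kappa$-connected graph so that it stays $\kappa$-connected. Assume that $m < \binom{n}{2}$. Let $q \le n$ be the largest integer with $\binom{q}{2} + \tau(n - q) \le m$, and put
\[
    N = n - q - 1, \qquad s = m - \tbinom{q}{2} - \tau(N), \qquad Q = Q_{\binom{q}{2} + s} .
\]
Since $\tau$ is strictly increasing, we have $1 \le s \le q - 1$.

\begin{theorem}\label{gen_th}
For every $\kappa \ge 2$, there is a constant $C$ such that every noncomplete extremal graph $G$ of $\mathcal{C}^\kappa_{n, e}$ satisfies
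\begin{equation}\label{value}
    \left| D(G) - 2 \min\left\{ \max\{e, 0\}, \frac{s(q - s)}{q} \right\} \right| \le C .
\end{equation}
Moreover, if $e \ge 0$ and $n \ge C$, then one of the following holds.
\begin{enumerate}
    \item We have $e \le s(q - s)/q + C$, with $G \cong \mathcal{V}^\kappa_{n, e}$ if $e \neq 3$ and $G \cong \mathcal{D}^\kappa_{n, e}$ if $e = 3$.
    \item We have $e \ge s(q - s)/q - C$, the graph $G$ contains $K_q$, and $|\rho(G) - \rho(Q)| \le C q^{-2}$. If also $s \ge C$, then $G$ has an induced copy of $Q$ such that the other $N$ vertices meet exactly $\tau(N)$ edges, and their neighbors in $Q$ are dominating vertices of $Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tail_th}
The constant $C$ can be chosen so that the following holds in case (ii) whenever $\kappa$ is even, $s \ge C$ and $N \ge \kappa$. The vertices outside $Q$ have degree $\kappa$ and split into sets $L_1, \ldots, L_p$, where $p = \lfloor N / \kappa \rfloor$. Each $L_i$ with $i < p$ induces $K_\kappa$ minus a perfect matching. The edges between distinct sets among $V(Q), L_1, \ldots, L_p$ form a matching of size $\kappa$ between each two consecutive sets. If $\kappa \mid N$, then $L_p$ induces $K_\kappa$, and all the graphs of this form are extremal.
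\end{theorem}

Taking $s \approx q/2$ with $e = 4$ or $e = n$ in Theorem \ref{gen_th} shows that neither $\mathcal{V}^2_{n, e}$ nor $\mathcal{E}_{n, e}$ can be omitted from Theorem \ref{two_th}. By Theorem \ref{row_th}, the same is true of $\mathcal{D}^2_{n, e}$. For $\kappa \ge 3$, our results fall short of a full classification. In particular, we do not identify the extremal graphs when $e < 0$, or the exact graph outside $Q$ when $\kappa$ is odd or $\kappa \nmid N$.

Section \ref{sc_adm} reduces the $2$-connected problem to threshold graphs with one subdivided edge. Section \ref{sc_comp} contains the required comparisons, Section \ref{sc_two} proves Theorem \ref{two_th}, and Section \ref{sc_gen} proves Theorems \ref{gen_th} and \ref{tail_th}.

\section{Preliminaries}

We write $[k] = \{1, \ldots, k\}$, $x(Y) = \sum_{v \in Y} x_v$ and $\Lambda = \lambda + 1$. Threshold graphs are always numbered as in their definition. For Menger's theorem, the fan lemma and ear decompositions, see \cite{BM}.

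For a graph $H$ and $\lambda > \rho(H)$, the \emph{weights} of $H$ are the entries of
\[
    x = (\lambda I - A(H))^{-1} \one = \sum_{i \ge 0} \lambda^{-i - 1} A(H)^i \one .
\]
Thus $\lambda x_v = 1 + x(N(v))$. The weights are positive and decrease with $\lambda$. Adding an edge strictly increases the weights in the component containing it, and in a threshold graph we have $x_1 \ge x_2 \ge \cdots$. Let
\[
    W(H) = \sum_v d_v x_v = \lambda \one^\intercal x - |V(H)|, \qquad \Delta(H) = \sum_v d_v (1 - 2x_v) = 2|E(H)| - 2W(H) .
\]
Padding changes neither quantity. The function $W$ is the walk function used in \cite{Ste}. If $H'$ has the same vertex set as $H$ and weights $y$, then $y - x = (\lambda I - A(H))^{-1} (A(H') - A(H)) y$. This gives a version of the two-vector identity of Rowlinson \cite{Row}:
\begin{equation}\label{twovec}
    W(H') - W(H) = \lambda \, x^\intercal (A(H') - A(H)) \, y .
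\end{equation}

For $0 \le t \le k$, let $Q(k, t)$ be the graph on $[k + 1]$ in which $[k]$ is a clique and $N(k + 1) = [t]$. Suppose that $\lambda \ge k + 1$. Denote the weights on $[t]$, on $[k] \setminus [t]$ and at $k + 1$ by $y_+$, $y_-$ and $y_*$, and let $y_0 = 1/(\lambda - k + 1)$. Then
\begin{equation}\label{qeq}
\begin{gathered}
    \lambda y_* = 1 + t y_+ = (\Lambda - k + t) y_-, \qquad y_- = y_0 (1 + t y_* / \Lambda),\\
    \Lambda(y_+ - y_-) = y_*, \qquad \Lambda(y_+ - y_*) = (k - t) y_- .
\end{gathered}
\end{equation}
If one of the classes is empty, these equations define the corresponding symbol. When $t < k$ and all the weights are at most $\frac12$, they give
\begin{equation}\label{qbound}
    2\lambda y_* \le t + 2, \qquad 2\lambda y_- \le \frac{\lambda (t + 2)}{\Lambda - k + t} \le k + 1 .
\end{equation}

\begin{lemma}\label{star_lemma}
Let $H$ be a threshold graph with $f \ge 1$ edges and $h$ vertices, none of them isolated, and let $\lambda > \max\{\rho(H), \sqrt{f}\}$. Let $r = f - h + 1$, and let $\mu$ be the mean of $x_i + x_j - x_1$ over the $r$ edges $ij$ with $2 \le i < j$, where $\mu = 0$ if $r = 0$. Then
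\begin{align}
    \lambda \Lambda x_1 &= \lambda + h + W(H), \label{id1}\\
    (\lambda^2 - f)(1 + x_1) &= \lambda\Lambda - r(1 - \mu), \label{id2}\\
    (\lambda^2 - f)(W(H) - W(S_f)) &= r(\lambda \Lambda \mu - \lambda - f) . \label{id3}
\end{align}
\end{lemma}
\begin{proof}
Vertex $1$ is dominating, so $\Lambda x_1 = 1 + \one^\intercal x$, which is \eqref{id1}. Summing $x_i + x_j$ over all the edges gives $W(H) = (f + \lambda) x_1 - 1 + r\mu$, and \eqref{id2} follows. To obtain \eqref{id3}, subtract from \eqref{id1} and \eqref{id2} the same identities for $S_f$.
\end{proof}

In particular, the weight $z_f$ of the center of $S_f$ satisfies
\begin{equation}\label{star}
    1 + z_f = \frac{\lambda\Lambda}{\lambda^2 - f}, \qquad \Delta(S_f) = 4f + 2 + 2\lambda - 2\lambda\Lambda z_f .
\end{equation}
We also note that for $\lambda > 2$,
\begin{equation}\label{triangle}
    W(K_3) = \frac{6}{\lambda - 2} > \frac{6(\lambda + 2)}{\lambda^2 - 3} = W(S_3).
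\end{equation}
The next lemma collects standard consequences of the Rayleigh principle.

\begin{lemma}\label{switch_lemma}
Let $G$ be an extremal graph of $\mathcal{C}^\kappa_{n, e}$ with spectral radius $\rho$ and Perron vector $x$. Let $G' \in \mathcal{C}^\kappa_{n, e}$ have the same vertex set, and let $Y \subsetneq V(G)$.
\begin{enumerate}
    \item If $x^\intercal A(G') x \ge x^\intercal A(G) x$, then $A(G')x = A(G)x$. In particular, no vertex $v$ has $N_{G'}(v) \supsetneq N_G(v)$.
    \item If $G'$ differs from $G$ only inside $Y$, and $b_v = x(N(v) \setminus Y)$ for $v \in Y$, then
    \[
        b^\intercal (\rho I - A(G'[Y]))^{-1} b \le b^\intercal (\rho I - A(G[Y]))^{-1} b .
    \]
    \item If the vertices of $Y$ have the same neighbors outside $Y$, and every rearrangement of the edges inside $Y$ preserves $\kappa$-connectivity, then $G[Y]$ is a threshold graph.
\end{enumerate}
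\end{lemma}
\begin{proof}
The matrix $\rho I - A(G')$ is positive semidefinite, which gives (i). For (ii), note that $\rho(G'[Y]) < \rho$, and replace $x$ on $Y$ by $(\rho I - A(G'[Y]))^{-1} b$. At the resulting vector, the quadratic form of $\rho I - A(G')$ equals the right-hand side minus the left-hand side. For (iii), order $Y$ by decreasing $x$. If $x_u \ge x_v$ and $w \in N(v) \setminus (N(u) \cup \{u\})$, then replacing $vw$ by $uw$ contradicts (i).
\end{proof}

\section{Admissible graphs}\label{sc_adm}

In this section, $\kappa = 2$. The only $2$-connected graph with $m = n$ is the cycle $\mathcal{B}_{n, 3 - n}$, so we assume that $m > n$. All the graphs in $\mathcal{C}^2_{n, e}$ then have spectral radius greater than $2$. Let $c = m - n + 1 = n - 2 + e$.

We call a graph $H$ with $f$ edges \emph{admissible} if $|V(H)| + f = c$ and either $f = e$, or $f > e$ and $H$ has an isolated vertex. Let $G(H)$ be obtained from $K_2 \lor H$ by subdividing $f - e$ times one edge at an isolated vertex of $H$. Then $G(H) \in \mathcal{C}^2_{n, e}$. We refer to the two vertices of $K_2$ as the \emph{hubs}.

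\begin{proposition}\label{red_prop}
Every extremal graph $G$ of $\mathcal{C}^2_{n, e}$ has the form $G(H)$ for an admissible threshold graph $H$.
\end{proposition}
\begin{proof}
Let $x$ be the Perron vector of $G$, and let $u_1, u_2$ be vertices with the two largest entries. These will be the hubs. A \emph{path system} is a partition of the other vertices into paths of $G$, together with two \emph{anchor} edges for each path. The anchors join the two ends of the path, which may coincide, to two distinct vertices outside that path, and no edge serves as an anchor twice. A path system exists. Indeed, take an open ear decomposition that starts from a cycle through $u_1$ and $u_2$, and use the nonempty interiors of the ears and of the two $u_1$--$u_2$ arcs of the cycle.

We claim that in any path system, each path has one end adjacent to $u_1$ and the other adjacent to $u_2$. This is clear if there is only one path. Otherwise, label the anchors of each path as $p_1 v_1$ and $p_2 v_2$, where $p_1, p_2$ are its ends, $v_1 \neq u_2$ and $v_2 \neq u_1$. Whenever $p_i u_i \notin E(G)$, replace $p_i v_i$ by $p_i u_i$. The resulting graph is spanned by at least two internally disjoint $u_1$--$u_2$ paths, so it is $2$-connected. The quadratic form at $x$ has not decreased, and no hub has lost a neighbor. By Lemma \ref{switch_lemma}(i), no replacement was made, which proves the claim.

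Choose a system with as many paths as possible, with all the anchors leading to the hubs. Its paths and anchors, together with $u_1 u_2$ if this is an edge, form a $2$-connected spanning subgraph $\Theta$. Call a path \emph{long} if it has at least two vertices. No vertex $v$ of a long path is adjacent to both hubs. Otherwise, $v$ could be made a path on its own, with its former path edges anchoring the remaining pieces.

Suppose that a vertex $v$ of a long path lies on an edge $vw \notin E(\Theta)$. If $w$ is not a hub, then replacing $vw$ by a missing edge from $v$ to a hub contradicts Lemma \ref{switch_lemma}(i). If $w$ is a hub, then $v$ is not an end of its path, and its path neighbors $a, b$ are nonadjacent by the previous case. Let $u$ be the other hub, and replace $va, vb$ by $vu, ab$. The graph stays $2$-connected, and half of the quadratic form changes by $x_v(x_u - x_a - x_b) + x_a x_b$. This is affine in $x_v \in [0, x_u]$ and nonnegative at both endpoints, so Lemma \ref{switch_lemma}(i) is again contradicted.

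Hence all the vertices of the long paths have degree two. It follows that an automorphism exchanges the hubs and reverses the long paths. We may therefore take $x_{u_1} = x_{u_2} = 1$. Since $\rho(G) > 2$, every vertex of degree two has entry less than $1$.

Suppose that $u_1 u_2 \notin E(G)$. An edge outside $\Theta$ could be replaced by $u_1 u_2$, so $G = \Theta$. Take anchors $u_1 a$ and $u_2 b$ of different paths and replace them by $u_1 u_2$ and $ab$. The graph stays $2$-connected and the quadratic form increases by $2(1 - x_a)(1 - x_b) > 0$, which is impossible.

Finally, suppose that there are two long paths, which extend to $u_1 a a' \cdots u_2$ and $u_1 \cdots b u_2$. By symmetry, we may assume that $x_a \ge x_b$. Replace $aa', bu_2$ by $au_2, a'b$. The graph stays $2$-connected, the quadratic form changes by $2(x_a - x_b)(1 - x_{a'}) \ge 0$, and $x(N(a))$ strictly increases. This contradicts Lemma \ref{switch_lemma}(i). Thus $G = G(H)$ for an admissible $H$. Applying Lemma \ref{switch_lemma}(iii) to the common neighbors of the hubs shows that $H$ is a threshold graph.
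\end{proof}

For $\lambda = 2\cosh \varphi$ with $\varphi > 0$, and $j \ge 0$, let
\[
    \eps_j = 1 - \frac{\cosh((j/2 - 1)\varphi)}{\cosh((j/2 + 1)\varphi)} = 1 - \cosh 2\varphi + \sinh 2\varphi \, \tanh((j/2 + 1)\varphi) .
\]
This sequence is strictly increasing and concave, and
\begin{equation}\label{eps}
    \eps_0 = 0, \qquad \eps_1 = 1 - \frac{1}{\lambda - 1}, \qquad \eps_2 = 1 - \frac{2}{\lambda^2 - 2} < \eps_1 + \frac{1}{\Lambda}, \qquad \eps_j < 1 .
\end{equation}

\begin{lemma}\label{cost_lemma}
Let $H$ be an admissible graph with $f$ edges, and let $\lambda \ge \rho(G(H))$. Then all the weights of $H$ are at most $\frac12$, and
\[
    \Delta(H) + \eps_{f - e} \ge 2c - \lambda(\lambda - 1),
\]
with equality if and only if $\lambda = \rho(G(H))$.
\end{lemma}
\begin{proof}
Let $j = f - e$. Let $z$ be the vector on $G(H)$ that equals $\frac12$ at the hubs and satisfies $\lambda z_v = z(N(v))$ at all the other vertices. Off the subdivided path and the hubs, it agrees with the weights $x$ of $H$. The $i$-th inner vertex of that path has entry $\frac{\cosh((j/2 + 1 - i)\varphi)}{2\cosh((j/2 + 1)\varphi)}$, so the first and last have entry $(2 - \eps_j)/(2\lambda)$. At each hub, $2\lambda(\lambda I - A(G(H)))z$ therefore equals
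\begin{equation}\label{hub}
    \lambda(\lambda - 1) - 2\lambda \one^\intercal x + \eps_j = \lambda(\lambda - 1) - 2c + \Delta(H) + \eps_j .
\end{equation}
Taking the inner product with the Perron vector shows that this number has the sign of $\lambda - \rho(G(H))$.

It suffices to bound the weights for $\lambda = \rho(G(H))$, when $z$ is the Perron vector. An isolated vertex has weight $1/\lambda < \frac12$. The closed neighborhood of any other vertex of $H$ lies in that of a hub, so its weight is at most $\frac12$.
\end{proof}

\section{Comparison with graphs \texorpdfstring{$Q_f$}{Q(f)} and \texorpdfstring{$S_f$}{S(f)}}\label{sc_comp}

In this section, $k = k_f$ and $t = t_f$. Comparisons of $W$ at a fixed $\lambda$ are the core of Stevanovi\'c's proof \cite{Ste}, and we claim no novelty for the next statement. We include a direct proof, which uses the bound $\frac12$ on the weights. It refines the averaging argument of Bell \cite{Bell} and Damnjanovi\'c \cite[Section~5]{Dam}.

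\begin{proposition}\label{comp_prop}
Let $H$ be a threshold graph with $f \ge 1$ edges, let $\lambda \ge k + 1$, and suppose that all the weights of $H$ are at most $\frac12$. If $W(H) \ge \max\{W(Q_f), W(S_f)\}$, then $H$ is a padded $Q_f$ or a padded $S_f$.
\end{proposition}
\begin{proof}
Suppose not, and delete the isolated vertices of $H$. In the notation of Lemma \ref{star_lemma}, we have $h \ge k + 1$, $r \ge 1$ and $\mu \le \frac12$. By \eqref{id3}, $\lambda\Lambda(1 - \mu) \le \lambda^2 - f$. Hence \eqref{id2} gives $(1 + x_1)(1 - \mu) < 1$, that is,
\begin{equation}\label{key}
    x_1 < \mu(1 + x_1) .
\end{equation}
We deduce from this that $W(Q_f) > W(H)$. Put
\[
    \sigma = \lambda - k, \qquad d = d_{k + 1}, \qquad \xi = x_{k + 1}, \qquad X_i = x([i]), \qquad \beta = (1 + X_k)/\Lambda .
\]
Since $H$ contains no $K_{k + 1}$, we have $1 \le d < k$, and every vertex $j > k$ has $N(j) \subseteq [d]$. Let $a$ be the number of nonadjacent pairs in $[k]$. These pairs avoid $[d]$, and exactly $t + a$ edges leave $[k]$. The weight equations give
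\[
    \lambda \xi = 1 + X_d, \qquad x_i \ge \beta + \xi/\Lambda \quad (i \le d), \qquad x_j \le \beta \quad (j > d).
\]

\emph{Step 1: bounds on $\mu$.} Sum the weight equations over $[k]$. Each nonadjacent pair removes at least $2\xi$ and each edge leaving $[k]$ adds at most $\xi$, so
\begin{equation}\label{sumk}
    (\sigma + 1) X_k \le k + (t - a)\xi, \qquad \beta \le y_0 (1 + (t - a)\xi/\Lambda) .
\end{equation}
The number $\mu$ is at most the mean of $x_j$ over the edges $ij$ with $2 \le i < j$. For a fixed $i \le d$, the index $j$ runs over an interval that ends beyond $k$, so the mean of these $x_j$ is at most $X_k/k$. For $i > d$, we have $x_j \le \beta$. Thus $\mu \le \max\{\beta, X_k/k\}$. Since $\xi \le X_k/k$ and $X_k/k - \beta = ((\sigma + 1)X_k - k)/(k\Lambda)$, we obtain from \eqref{sumk} that
\[
    \mu \le \beta + \xi/\Lambda, \qquad \mu \le 1/\sigma, \qquad \mu \le y_0 \ \text{ if } a \ge t .
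\]
Together with \eqref{key}, this gives
\begin{equation}\label{cons}
    y_0 \ge \frac{\mu}{1 + \mu} > \frac{x_1}{1 + 2x_1} \ge \frac{x_1}{2}, \qquad (\sigma - 1)x_1 < 1, \qquad \sigma x_1 < 1 \ \text{ if } a \ge t .
\end{equation}
We also have
\begin{equation}\label{mubeta}
    \mu \le \beta \qquad \text{if $d \le 2$, or if $d = 3$ and $a \ge 1$.}
\end{equation}
For $d \le 2$, this holds because $j \ge 3$ in the above mean. If $d = 3$ and $a \ge 1$, then $k \ge d + 2$, so $\Lambda \beta \ge (\lambda + 2)\xi$, i.e., $\xi \le \beta - \xi/\Lambda$. The only edge with $j \le 3$ is $23$, and $x_3 = \beta + \nu\xi/\Lambda$, where $\nu$ is the number of neighbors $j > k$ of vertex $3$. The $\nu$ corresponding edges $2j$ compensate for this excess.

\emph{Step 2: if $a \ge 1$, then}
\begin{equation}\label{theta}
    \theta := x_1/\lambda + \xi y_+ < 2\xi y_- .
\end{equation}
Let $R = (1 + X_d)/(1 + x_1)$. By \eqref{qeq} and \eqref{key}, it suffices to prove that $\mu \le R(y_- - y_*/\Lambda)$. Note that $y_* \le y_-$, so $y_- - y_*/\Lambda \ge \lambda y_-/\Lambda$.

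If $d \ge 4$, then $x_2, x_3 \ge \mu$ and $\lambda x_4 \ge 1 + x_1$. Hence $R \ge 1 + \frac43 \mu + \frac{1}{\lambda} \ge (1 + \mu)\Lambda/\lambda$, and we are done because $(1 + \mu) y_- \ge (1 + \mu) y_0 \ge \mu$.

Now let $d \le 3$. We have $(t - a)\xi \le t y_*$. This is trivial for $t \le 1$, while for $t \ge 2$,
\[
    \lambda t y_* - \lambda(t - a)\xi \ge t + \tfrac12 t^2 x_1 - (t - 1)(1 + 3x_1) \ge 1 - \tfrac32 x_1 > 0 .
\]
So $\mu \le \beta \le y_-$ by \eqref{qeq}, \eqref{sumk} and \eqref{mubeta}. If $d \in \{2, 3\}$, then $R \ge \Lambda/\lambda$, which suffices. If $d = 1$, then $x_1 = \beta + (t + a)\xi/\Lambda$. The weights of $Q(k, t)$ are at most those of $K_{k + 1}$, which equal $1/\sigma \le 1$. Thus $y_* \le (t + 1)/\lambda \le (t + a)\xi$, and $\mu \le 2\beta - x_1 \le y_- - y_*/\Lambda$. This proves \eqref{theta}.

\emph{Step 3: the comparison.} Pad $Q(k, t)$ to the vertex set of $H$, let $y$ be its weight vector, and give a pair $ij$ the \emph{value} $x_i y_j + x_j y_i$. By \eqref{twovec}, we have to show that the edges gained in passing from $H$ to $Q(k, t)$ have a larger total value than the equally many edges lost. An edge $ij$ of $H$ with $j \ge k + 2$ has value at most $\theta$.

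Suppose that $d \le t$. All the $a + t - d \ge 1$ lost edges then have value at most $\theta$. For $d < i \le t$, we have $x_i = \beta - \sum x_j/\Lambda$, the sum being over the vertices $j \in [k] \setminus \{i\}$ nonadjacent to $i$. As $y_+ = y_- + y_*/\Lambda$, the gained edges have total value
\[
    y_- \sum (x_i + x_j) + (t - d)(\beta y_* + \xi y_+),
\]
where the sum is over the $a$ nonadjacent pairs in $[k]$. By \eqref{theta}, it remains to check that $\lambda \beta y_* > x_1$ if $d < t$. By \eqref{cons}, $\lambda \beta y_* \ge \beta(1 + t x_1/2)$. If $d \le 2$, this is at least $\mu(1 + x_1)$ by \eqref{mubeta}. If $d \ge 3$, it is at least
\[
    \beta(1 + 2x_1) \ge \beta(1 + 1/\Lambda)(1 + x_1) \ge \mu(1 + x_1),
\]
since $\lambda x_1 \ge 1$ and $\xi \le \beta$. In both cases, \eqref{key} completes the argument.

Suppose that $d > t$. Then $a \ge 1$, and every gained edge has value at least $2\xi y_-$. The lost edges at $k + 1$ have mean value $\bar{x} y_* + \xi y_-$, where $\bar{x}$ is the mean of $x_{t + 1}, \ldots, x_d$. By \eqref{theta}, it suffices to show that $\bar{x} y_* < \xi y_-$. By \eqref{qeq} and $X_d \ge d\bar{x}$, this follows from
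\[
    (\sigma + 1 + t - d) \, \bar{x} < 1 .
\]
The last inequality holds by \eqref{cons} if $d \ge t + 2$ or $a \ge t$. Otherwise, $d = t + 1$ and $t + a < 2d$, so $k + 1$ is the only neighbor of $d$ outside $[k]$. Then $\bar{x} = \beta + \xi/\Lambda$, and \eqref{sumk} gives $\sigma \bar{x} \le 1 - \beta + (t - a + \sigma)\xi/\Lambda < 1$.
\end{proof}

Let $g(f) = \max\{3, k_f - 1\}$. The next lemma shows that $S_f$ can compete with $Q_f$ only if $\Delta(S_f)$ is large.

\begin{lemma}\label{gap_lemma}
Let $f \ge 5$ and $\lambda \ge k + 1$, and suppose that all the weights of $Q_f$ are at most $\frac12$. If $\Delta(S_f) \le \Delta(Q_f)$, then $\Delta(S_f) \ge g(f)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{star_lemma} to $H = Q_f$, and let
\[
    T = 2\lambda\Lambda r(x_1 - \mu) = 2\lambda\Lambda \sum_v (d_v - 1)(x_1 - x_v).
\]
Combining \eqref{id1} and \eqref{id3}, we get
\[
    (\lambda^2 - f - r)(\Delta(S_f) - \Delta(Q_f)) = r(2h - \Delta(S_f)) - T .
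\]
Since $\lambda^2 > 2f \ge f + r$, it follows that $\Delta(S_f) \ge 2h - T/r$. If $t = 0$, then $T = 0$ and $h = k$, so we are done. Otherwise, $h = k + 1$ and $r = f - k$, while \eqref{qeq} and \eqref{qbound} give
\[
    T = 2\lambda(k - t)\big((k - 2)y_* + (t - 1)y_-\big) \le (k - t)(2kt + k - t - 5) .
\]
For $f = 5$, this yields $\Delta(S_f) \ge 4$. For $k \ge 4$, we have
\[
    (k + 3)r - T \ge (2k - 1)t^2 - (2k^2 - 3k + 2)t + \tfrac12 k(k - 1)^2 > 0,
\]
because the discriminant $-2k^3 + 9k^2 - 10k + 4$ is negative. Hence $\Delta(S_f) \ge k - 1 = g(f)$.
\end{proof}

\section{Extremal 2-connected graphs}\label{sc_two}

We return to the setting of Section \ref{sc_adm}. For $e \ge 1$, take $k^*$ and $t^*$ from \eqref{kstar}, and let $H^* = Q(k^*, t^*) + K_1$ and $f^* = \binom{k^*}{2} + t^*$. Then $c = f^* + k^* + 2$. It follows that $f^*$ is the largest size of a graph that has an isolated vertex and whose order and size add up to $c$. In particular, a padded $Q_f$ is admissible whenever $e \le f \le f^*$. If $f^* > e$, then $G(H^*) = \mathcal{E}_{n, e}$. Note also that $D(G) = 2c - \rho(G)(\rho(G) - 1)$ for $\kappa = 2$.

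\begin{lemma}\label{defect_lemma}
If $f^* \ge e \ge 1$, then $D(G(H^*)) < g(f^* - 1)$.
\end{lemma}
\begin{proof}
Write $k, t, f$ for $k^*, t^*, f^*$, and let $\lambda = \rho(G(H^*)) > k + 1$ and $\eps = \eps_{f - e}$. The expression \eqref{hub} vanishes, and $\one^\intercal x = \Lambda y_+ - 1 + 1/\lambda$. Hence $\lambda\Lambda(1 - 2y_+) = 2 - \eps$. By \eqref{qeq} and \eqref{qbound},
\[
    \lambda\Lambda \, \Delta(H^*) = 2f(2 - \eps) + 2\lambda(k - t)\big((k - 1)y_* + t y_-\big) \le 2f(2 - \eps) + 2(k - t)(kt + k - 1) .
\]
As $\eps < 1$ and $2f < \lambda\Lambda$, we obtain
\[
    D(G(H^*)) = \Delta(H^*) + \eps < 1 + \frac{3k(k - 1) + 2kt(k - 1 - t) + 4t}{(k + 1)(k + 2)} .
\]
If $t = 0$, the right-hand side is less than $4$, and less than $3$ for $k \le 5$. So it is less than $\max\{3, k - 2\} = g(f - 1)$.

If $t \ge 1$, then $g(f - 1) = \max\{3, k - 1\}$. The numerator is at most $3k(k - 1) + \frac12 k(k - 1)^2 + 4k$, so the right-hand side is at most $1 + \frac{k(k + 3)}{2(k + 2)}$. This is less than $3$ for $k \le 3$ and less than $k - 1$ for $k \ge 5$. For $k = 4$, the numerator is at most $60$, which gives the bound $3$.
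\end{proof}

\begin{proof}[Proof of Theorem \ref{two_th}]
By Proposition \ref{red_prop}, $G = G(H)$ for an admissible threshold graph $H$, say with $f$ edges. Fix $\lambda = \rho(G)$ and $D = D(G)$. By Lemma \ref{cost_lemma}, every admissible graph $H'$ with $f'$ edges has weights at most $\frac12$ and satisfies
\begin{equation}\label{min}
    \Delta(H') + \eps_{f' - e} \ge D = \Delta(H) + \eps_{f - e} .
\end{equation}
If $e \le 0$, then $cK_1$ is admissible. Since $\Delta(H) \ge 0$ and $\eps_j$ is strictly increasing, \eqref{min} forces $f = 0$. This proves (i).

Let $e \ge 1$. If $f^* < e$, then $Q_e$ has exactly $n - 2$ vertices, so $\mathcal{D}^2_{n, e} \cong Q_m$ and Theorem \ref{row_th} applies. We may thus assume that $e \le f \le f^*$. Since $G(H^*)$ contains a clique of order $k_{f^*} + 2$, and by Lemma \ref{defect_lemma}, we have
\begin{equation}\label{small}
    \lambda \ge k_{f^*} + 1, \qquad D < g(f^* - 1) .
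\end{equation}
It follows that
\begin{equation}\label{nostar}
    \Delta(S_i) + \eps_{i - e} > D \qquad \text{if } i \in \{f^* - 1, f^*\} \text{ and } i \ge \max\{5, e\} .
\end{equation}
Indeed, otherwise $\Delta(S_i) \le \Delta(Q_i)$ by \eqref{min}, and Lemma \ref{gap_lemma} gives $D \ge \Delta(S_i) \ge g(i)$, contrary to \eqref{small}. Also, \eqref{star} gives
\begin{equation}\label{step}
    \Delta(S_i) - \Delta(S_{i + 1}) = 2(1 + z_i)(1 + z_{i + 1}) - 4 \qquad (1 \le i < f^*),
\end{equation}
so $\Delta(S_i)$ is concave in $i$.

\emph{Step 1: $H$ is a padded $Q_f$ or a padded $S_f$.} Suppose not. Then $f \ge 5$, as there are no other threshold graphs with at most four edges. We have $\Delta(H) \le \Delta(Q_f)$ by \eqref{min}, so Proposition \ref{comp_prop} gives $\Delta(S_f) + \eps_{f - e} < D$. By \eqref{nostar}, $f \le f^* - 2$. By \eqref{min}, no padded $S_f$ is admissible, so $c \le 2f + 1$. Hence $\lambda(\lambda - 1) + \Delta(S_f) < 2c \le 4f + 2$, which by \eqref{star} means that $z_f > \frac12$. The difference \eqref{step} therefore exceeds $\frac12$ for all $i \ge f$. Thus $\Delta(S_{f^*}) < D - 1$, contrary to \eqref{nostar}.

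If $f = e$, then $G$ is $\mathcal{D}^2_{n, e}$ or $\mathcal{V}^2_{n, e}$. From now on, let $f > e$.

\emph{Step 2: $H$ is a padded $Q_f$.} Otherwise, $H$ is a padded $S_f$, where $f \ge 4$ by \eqref{triangle} and \eqref{min}. Then $c \ge 2f + 2$. As $Q_{f + 1}$ has at most $f$ vertices, we get $f^* \ge f + 1 \ge 5$. A padded $S_{f - 1}$ is admissible. So the concave function $i \mapsto \Delta(S_i) + \eps_{i - e}$ is at least $D$ at $f - 1$ and equals $D$ at $f$. It is then at most $D$ at $f^*$, contrary to \eqref{nostar}.

\emph{Step 3: $f = f^*$.} Suppose that $e < f < f^*$. By \eqref{twovec},
\[
    W(Q(k, t + 1)) - W(Q(k, t)) = \lambda(y_- y'_* + y_* y'_+) \qquad (0 \le t < k),
\]
where the primes refer to $Q(k, t + 1)$. All four weights strictly increase with $t$. Hence $\Delta(Q_i)$ is strictly concave for $\binom{k}{2} \le i \le \binom{k + 1}{2}$, where $k = k_f$. Applying \eqref{min} to $Q_{f - 1}$ and $Q_{f + 1}$ gives $t_f = 0$. So $H = K_k + \ell K_1$, where $k \ge 3$ because $f \ge 2$, and $\ell \ge 3$ because $f < f^*$.

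Write $\lambda = k + 1 + \eta$ with $\eta > 0$, and let $\gamma = 2y_0 = 2/(2 + \eta)$ and $\eps = \eps_{f - e}$. Since \eqref{hub} vanishes, we have
\begin{equation}\label{clique}
    D = k(k - 1)(1 - \gamma) + \eps, \qquad \lambda\Lambda(1 - \gamma) = 2\ell - \eps .
\end{equation}

First let $k = 3$, so that $e \le 2$ and $c \ge 9$. Then $\lambda > 4.4$, as otherwise $2c = \lambda(\lambda - 1) + D < 17$. The weights of $Q_e$ are at least $1/(\lambda - 1)$, so $\Delta(Q_e) \le 4 - 8/(\lambda - 1)$. Using $\eps \ge \eps_1$, we get
\[
    D - \Delta(Q_e) \ge 3 + \frac{7}{\lambda - 1} - \frac{12}{\lambda - 2} = \frac{3\lambda^2 - 14\lambda + 4}{(\lambda - 1)(\lambda - 2)} > 0,
\]
contrary to \eqref{min}. Hence $k \ge 4$, and so $\lambda > 5$ and $\eps > \frac34$.

Suppose that $\eta \ge 1$. By \eqref{min} and \eqref{twovec}, $0 \le \Delta(Q_{f - 1}) - \Delta(K_k) < \lambda\gamma^2 - 2$. This gives $\eta(2 + \eta) < 2(k - 1)$, and therefore
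\[
    D > (k - 1)\frac{3\eta + \eta}{2 + \eta} + \frac34 \ge k - 1 + \frac{\eta^2}{2} + \frac34 > k - 1 + \eta = \lambda - 2 .
\]
This contradicts \eqref{small}.

Finally, suppose that $\eta < 1$. By \eqref{small}, $f^* < \binom{k + 1}{2}$, so $H^* = Q(k, t) + K_1$ with $t = \ell - 2 \ge 1$. From \eqref{clique} and $(1 - \eta)(2 - \eta) > 0$, we get
\[
    14\eta < \frac{\eta(5 + \eta)(6 + \eta)}{2 + \eta} \le \lambda\Lambda(1 - \gamma) < 2t + \frac{13}{4} .
\]
Thus $\gamma$ exceeds $\frac{16}{19}$, $0.79$ and $0.75$ for $t = 1, 2, 3$, respectively, while $\gamma > \frac23$ always. Let $\gamma' = 2y_+ \ge \gamma$, where $y_+$ refers to $Q(k, t)$. By \eqref{twovec} and \eqref{min},
\begin{equation}\label{gain}
    (2 + t\gamma)(2 + t\gamma') - 4(t + 1) = 2(\Delta(K_k) - \Delta(H^*)) \le 2(\eps_{f - e + t} - \eps) < \tfrac12 .
\end{equation}
For $t \ge 2$, the bounds on $\gamma$ give $(2 + t\gamma)^2 - 4(t + 1) > \frac12$, a contradiction. For $t = 1$, concavity and \eqref{eps} improve the last bound in \eqref{gain} to $2/\Lambda < \frac13$. On the other hand, \eqref{qeq} and \eqref{clique} give
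\[
    \gamma' \ge \gamma + \frac{(2 + \gamma)^2}{2\lambda\Lambda} > \gamma + \frac23 (1 - \gamma) > \frac{18}{19} .
\]
The left-hand side of \eqref{gain} then exceeds $\frac{54 \cdot 56}{361} - 8 > \frac13$, again a contradiction.

Therefore, $f = f^*$ and $G \cong \mathcal{E}_{n, e}$.
\end{proof}

\section{Extremal graphs of higher connectivity}\label{sc_gen}

Fix $\kappa \ge 2$. All the implied constants below depend only on $\kappa$. We use the fan lemma in the following form. If $X \subsetneq V(G)$ induces $K_\kappa$ or a $\kappa$-connected graph, then $G$ is $\kappa$-connected if and only if each vertex outside $X$ has $\kappa$ paths to $X$ that share only their initial vertex.

\begin{lemma}\label{tail_lemma}
In a $\kappa$-connected graph, every proper subset of $N$ vertices meets at least $\tau(N)$ edges. Conversely, let $F$ be $K_\kappa$ or a $\kappa$-connected graph, let $u_1, \ldots, u_\kappa \in V(F)$ be distinct, and let $N \ge 1$. Then $F$ extends to a $\kappa$-connected graph by $N$ new vertices and $\tau(N)$ new edges, which meet $F$ only at $u_1, \ldots, u_\kappa$.
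\end{lemma}
\begin{proof}
A proper subset of $N \ge 1$ vertices has degree sum at least $\kappa N$, spans at most $\binom{N}{2}$ edges, and is left by at least $\kappa$ edges. This gives the lower bound.

If $N \le \kappa$, add a clique $v_1, \ldots, v_N$ and join $v_i$ to $u_i$ and to $u_{N + 1}, \ldots, u_\kappa$. If $N \ge \kappa$, take a $\kappa$-connected graph with $N + 1$ vertices and $\lceil \kappa(N + 1)/2 \rceil$ edges, which exists by Harary \cite{Har}. Delete a vertex of degree $\kappa$ and match its neighbors to $u_1, \ldots, u_\kappa$. In both cases, the fan lemma applies.
\end{proof}

We call the added part a \emph{tail}. In the rest of the paper, $G$ is a noncomplete extremal graph of $\mathcal{C}^\kappa_{n, e}$, $\rho = \rho(G)$, $D = D(G)$, and $x$ is the Perron vector of $G$ with largest entry $1$. Since $0 \le 2\tau(N) - \kappa N \le \kappa^2$, we have
\begin{equation}\label{excess}
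    2m - \kappa n = \kappa(n - \kappa - 1) + 2e = q(q - \kappa - 1) + 2s + O(1) .
\end{equation}
If $q$ is bounded, then \eqref{value} is trivial. If $e \ge 0$ and $n$ is large, then $q$ is large. We may therefore assume that $q$ is sufficiently large.

Let $y$ be the Perron vector of $Q$ with largest entry $1$. Its entries are $1 - O(1/q)$ on the clique of order $q$, and $s/\rho(Q)$ at the last vertex. Summing the eigenvalue equations over the clique gives
\begin{equation}\label{rhoq}
    \rho(Q) = q - 1 + (1 + O(1/q)) \, s^2/q^2 .
\end{equation}

\begin{lemma}\label{upper_lemma}
We have $q - 1 \le \rho \le q + O(1)$ and $\rho \ge \rho(Q) - O(q^{-2})$. Moreover,
\[
    D \le 2\min\{\max\{e, 0\}, s(q - s)/q\} + O(1) \le q/2 + O(1) .
\]
\end{lemma}
\begin{proof}
Attaching a tail to $K_q$ and adding edges shows that $\rho \ge q - 1$. The upper bound on $\rho$ follows from \eqref{hsf} and \eqref{excess}. If $s \ge \kappa$, then attaching a tail to $Q$ shows that $\rho \ge \rho(Q)$. If $s < \kappa$, then $\rho(Q) = q - 1 + O(q^{-2})$. Now \eqref{excess} and \eqref{rhoq} give $D \le 2s(q - s)/q + O(1)$.

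The spectral radius $\lambda$ of $F_i = K_\kappa \lor (n - \kappa - i)K_1$ satisfies $(\lambda + 1)(\lambda - \kappa) = \kappa(n - \kappa - i - 1)$. If $e \ge 0$, then adding edges to $F_0$ gives $D \le 2e$. If $e < 0$, let $m_i$ be the size of $F_i$ with a tail of $i$ vertices. Then $m_0 > m \ge \lceil \kappa n/2 \rceil = m_{n - \kappa}$ and $m_i - m_{i + 1} \le \kappa$. So $m - \kappa \le m_i \le m$ for some $i$. For this $i$, we have $2m - \kappa n = \kappa(n - i) + O(1)$, and adding edges gives $D = O(1)$.
\end{proof}

Let $\phi_v = d_v - \kappa \ge 0$ and $S = x(V(G))$. The total entry of the vertices distinct from and nonadjacent to $v$ is $\omega_v = S - (\rho + 1)x_v$. In particular, $S \ge \rho + 1$. Since $\sum_v \phi_v x_v = (\rho - \kappa)S$, we have
\begin{equation}\label{defect}
    D = \sum_v \phi_v(1 - x_v) + (\rho - \kappa)(S - \rho - 1), \qquad DS = \sum_v \phi_v \omega_v .
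\end{equation}
Let $K = \{v : x_v \ge \frac12\}$ and $L = x(V(G) \setminus K)$. Each $v \in K$ has $d_v \ge \rho/2$. Hence \eqref{defect} and Lemma \ref{upper_lemma} give
\begin{equation}\label{rough}
    S = q + O(1), \qquad \sum_{v \in K} (1 - x_v) = O(1), \qquad \sum_{v \notin K} \phi_v = O(q), \qquad \sum_{v \in K} \omega_v = O(q) .
\end{equation}
A vertex $v \notin K$ has at least $|K| - \kappa - \phi_v$ nonneighbors in $K$, so
\begin{equation}\label{dich}
    (|K| - \kappa) L \le \sum_{v \in K} \omega_v + \sum_{v \notin K} \phi_v x_v .
\end{equation}
The right-hand side is $O(q)$, while $|K| + L = q + O(1)$. Therefore, $|K| = O(1)$ or $L = O(1)$. We treat these two cases in turn.

\begin{lemma}\label{hub_lemma}
Suppose that $|K| = O(1)$. Then $D \ge 2\max\{e, 0\} - O(1)$. If $e \ge 0$, then $G \cong \mathcal{V}^\kappa_{n, e}$ for $e \neq 3$, and $G \cong \mathcal{D}^\kappa_{n, e}$ for $e = 3$.
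\end{lemma}
\begin{proof}
For $v \notin K$, \eqref{rough} gives
\begin{equation}\label{light}
    \rho^2 x_v \le \rho|K| + \sum_{u \in N(v) \setminus K} d_u \le \rho|K| + \kappa d_v + \sum_{u \notin K} \phi_u = O(q),
\end{equation}
so $x_v = O(1/q)$. The vertices of $K$ thus have degree $\Omega(q^2)$. Hence $n = \Omega(q^2)$, and by \eqref{defect} the right-hand side of \eqref{dich} is $O(1)$. As $L = q + O(1)$, this forces $|K| \le \kappa$. By \eqref{excess},
\[
    \sum_{v \notin K} \phi_v \ge 2e + (\kappa - |K|)(n - \kappa - 1) .
\]
Together with \eqref{defect} and \eqref{rough}, this proves the bound on $D$. Now let $e \ge 0$. The same inequality gives $|K| = \kappa$, and Lemma \ref{upper_lemma} gives $e \le q/4 + O(1)$.

Suppose that exactly $\nu$ nonadjacent pairs meet $K$, so that $G - K$ has $e + \nu$ edges. Add these pairs as edges and delete $\nu$ edges of $G - K$. This gives a graph $G' \in \mathcal{C}^\kappa_{n, e}$ with $\sqrt{n - 1} \le \rho(G') \le \rho$. Let $x'$ be its Perron vector, equal to $1$ on $K$. All its entries are at least $1/\rho$, and those outside $K$ are $O(1/q)$ as in \eqref{light}. Hence
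\[
    0 \ge (\rho(G') - \rho) \, x^\intercal x' = x^\intercal (A(G') - A(G)) x' \ge \nu \left( \frac{1}{2\rho} - O(q^{-2}) \right),
\]
and $\nu = 0$. So $G = K_\kappa \lor H$ for some $H$.

By Lemma \ref{switch_lemma}, $H$ is a threshold graph that maximizes $W$ at $\lambda = \rho$ among the graphs of order $n - \kappa$ and size $e$. These include a padded $S_e$. Suppose that $H$ is not a padded star, and apply Lemma \ref{star_lemma} to its nontrivial component. By \eqref{id3}, $\lambda\mu \ge 1 + (e - 1)/\Lambda$. The weights of $H$ are the numbers $x_v/\kappa$, so $\mu < 1$, and by \eqref{id2} they are all at most $z_e$. Now $\mu$ is at most the weight of vertex $3$, whose degree in $H$ is at most $e/3 + 1$. Therefore,
\[
    e - 1 \le (e/3 + 1)\Lambda z_e \le (e/3 + 1)(5/4 + O(1/q)),
\]
which forces $e \le 3$. Threshold graphs with at most two edges are padded stars, and \eqref{triangle} settles the case $e = 3$.
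\end{proof}

\begin{lemma}\label{core_lemma}
Suppose that $L = O(1)$. Then $G$ contains $K_q$ and $\rho = \rho(Q) + O(q^{-2})$. If $s$ is sufficiently large, then the last assertion of Theorem \ref{gen_th}(ii) holds.
\end{lemma}
\begin{proof}
By \eqref{defect}, $\sum_{v \notin K} d_v x_v \le D + \kappa L \le q/2 + O(1)$. Summing the eigenvalue equations over $K$ gives $(\rho - |K| + 1)\,x(K) \le q/2 + O(1)$. Since $x(K) = q + O(1)$ and $\rho \ge q - 1$, we get $|K| \ge q$.

Let $X \subseteq K$ consist of $q$ vertices with the largest entries, let $w$ be the next vertex, and let $T$ be the set of the remaining $N$ vertices. By \eqref{rough}, $x(X) = q - O(1)$ and $x(V(G) \setminus X) = O(1)$. Hence
\begin{equation}\label{entry}
    q x_v = |N(v) \cap X| + O(1) \qquad (v \in V(G)) .
\end{equation}
Let $a$ be the number of nonadjacent pairs in $X$, and let $d = |N(w) \cap X|$. Then $T$ meets $\tau(N) + r$ edges, where $r = a + s - d \ge 0$ by Lemma \ref{tail_lemma}. Place $Q$ on $X \cup \{w\}$ with clique $X$, so that one of $N_Q(w)$ and $N_G(w) \cap X$ contains the other. Extend $y$ and $A(Q)$ by zeros, and consider
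\[
    Z = q(\rho - \rho(Q)) \, x^\intercal y = q \, x^\intercal (A(G) - A(Q)) \, y .
\]
We have $x^\intercal y = q + O(1)$, so $Z \ge -O(1)$ by Lemma \ref{upper_lemma}. Three kinds of pairs contribute to $Z$.

The nonadjacent pairs in $X$ contribute at most $-2aM + O(a)$, where $M = \max\{d, q/2\}$. Each of the $|d - s|$ pairs $wi$ with $i \in X$ on which $G$ and $Q$ differ has $q(x_w y_i + x_i y_w) = d + s + O(1 + a_i)$, where $a_i$ counts the nonneighbors of $i$ in $X$. These pairs contribute $d^2 - s^2 + O(a + |d - s|)$. The edges meeting $T$ contribute at most $q \sum_{v \in T} b_v x_v$, where $b_v = |N(v) \setminus T|$. Here,
\begin{equation}\label{budget}
    \sum_{v \in T} (b_v + \phi_v) = 2(\tau(N) + r) - \kappa N \le 2r + \kappa^2 .
\end{equation}
By \eqref{entry}, the vertices with $b_v \le 10\kappa^2$ contribute $O(r + 1)$. As $\phi_v \ge b_v - \kappa$, the remaining $b_v$ sum to at most $\frac98 r$, and each has $q x_v \le q x_w = d + O(1)$. Altogether,
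\begin{equation}\label{zbound}
    -O(1) \le Z \le \tfrac98 rd + d^2 - s^2 - 2aM + O(a + |d - s| + 1) .
\end{equation}

If $d \le s$, then substituting $r = a + s - d$ gives
\[
    Z \le -\tfrac{7}{16} aq - \tfrac78 s(s - d) + O(a + s - d + 1) .
\]
Hence $a = 0$ and $Z = O(1)$. If $s$ is large, we also get $d = s$ and $r = 0$.

If $d > s$, then substituting $a = r + d - s$ gives
\[
    Z \le -\tfrac{7}{16} rq - (d - s)^2 + O(r + d - s + 1) .
\]
Hence $r = 0$, $a = d - s = O(1)$ and $Z = O(1)$. By \eqref{entry}, we may now take $M = q$ in \eqref{zbound}. This yields $(d - s)(2q - d - s) = O(1)$, so $q - s = O(1)$.

In both cases, $\rho = \rho(Q) + O(q^{-2})$, and the lemma is proved for bounded $s$. Let $s$ be large. Then $r = 0$, and the \emph{core} $G - T$ is either $Q$, or the complement of a graph $F$ with $q - s = O(1)$ edges. It has more than $\kappa^2$ dominating vertices, so it is $\kappa$-connected. By \eqref{budget}, at most $\kappa^2$ edges join it to $T$. Choose a dominating vertex $u$ of the core with no neighbor in $T$.

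Suppose that a nondominating vertex $v$ of the core has a neighbor in $T$. By \eqref{entry}, the entries of $x$ are $O(1/q)$ on $T$ and at least $(s - O(1))/q$ on the core. Thus $(\rho + 1)(x_u - x_v) \ge (s - O(1))/q > 0$. Move all the edges between $v$ and $T$ to $u$. This preserves $\kappa$-connectivity by the fan lemma, and so contradicts Lemma \ref{switch_lemma}(i).

It remains to show that the edges of $F$ form a star. Let $Y$ be the set of core vertices other than $u$ with no neighbor in $T$. It contains every edge of $F$, and we regard $F$ as a graph on $Y$. By the fan lemma and Lemma \ref{switch_lemma}(ii), $F$ maximizes $\one^\intercal (\rho I - A(\overline{F}))^{-1} \one$ among the graphs on $Y$ with $q - s$ edges. As in \cite{Ste}, we use the Sherman--Morrison formula to write this quantity as $\alpha/(1 - \alpha)$, where
\[
    \alpha = \one^\intercal ((\rho + 1)I + A(F))^{-1} \one = \sum_{i \ge 0} \frac{(-1)^i \, \one^\intercal A(F)^i \one}{(\rho + 1)^{i + 1}} \in (0, 1) .
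\]
The terms with $i \le 1$ are fixed. The term with $i = 2$ is largest exactly when the edges of $F$ pairwise meet, so that they form a star or a triangle. The term with $i = 3$ is larger for $S_3$ than for $K_3$. Since $F$ has $O(1)$ edges and $\rho$ is large, these edges form a star, and the core is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen_th}]
In the case of Lemma \ref{hub_lemma}, we have $D \ge 2\max\{e, 0\} - O(1)$. In the case of Lemma \ref{core_lemma}, \eqref{excess} and \eqref{rhoq} give $D = 2s(q - s)/q + O(1)$. Comparing with Lemma \ref{upper_lemma} proves \eqref{value}, as well as the inequalities for $e$ in (i) and (ii). The other assertions are contained in the two lemmas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail_th}]
Let $\Gamma$ be $K_\kappa$ minus a perfect matching. We first observe that subdividing $\kappa$ independent edges of a $\kappa$-connected graph, and placing $\Gamma$ on the new vertices, preserves $\kappa$-connectivity. Indeed, delete fewer than $\kappa$ vertices. The remaining old vertices lie in one component, since a $\kappa$-connected graph stays connected after the deletion of fewer than $\kappa$ vertices and edges in total. Moreover, each new vertex has a fan of $\kappa$ paths to the old vertices, made of two edges and $\kappa - 2$ paths of length two.

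The set $T = V(G) \setminus V(Q)$ meets $\kappa(N + 1)/2$ edges. So its vertices have degree $\kappa$, and exactly $\kappa$ edges leave it. Let $L_0$ be the set of their ends in $Q$. Suppose that $L_1, \ldots, L_i$ have been found, where $0 \le i < p$, and that the rest $Y$ of $T$ is joined to $G - Y$ by exactly $\kappa$ edges, all ending in $L_i$. By Menger's theorem, these edges form a matching. If $|Y| < 2\kappa$, we take $L_p = Y$.

Otherwise, let $L_{i + 1}$ be the set of ends of the matching in $Y$. Each of its vertices has a neighbor in $Y \setminus L_{i + 1}$, since otherwise the other $\kappa - 1$ vertices would form a cut. So $G[L_{i + 1}]$ has maximum degree at most $\kappa - 2$. To continue the induction, it suffices to show that it has as many edges as $\Gamma$.

Attach to $Q$ a tail of $|Y| - \kappa$ vertices at $L_0$, and insert $i + 1$ copies of $\Gamma$ as above. This yields a graph $G' \in \mathcal{C}^\kappa_{n, e}$, which we may choose to differ from $G$ only inside $Y$, with $G'[L_{i + 1}] \cong \Gamma$. Let $b$ be the vector from Lemma \ref{switch_lemma}(ii). It is supported on $L_{i + 1}$, where it takes the values of $x$ on $L_i$.

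We claim that these values are nearly equal. The graph $G - Y$ has an equitable partition into $L_0, \ldots, L_i$, the other dominating vertices of $Q$, the rest of its clique, and its last vertex. Let $P$ be the orthogonal projection onto the vectors with zero sum on each cell. Then $P$ commutes with $A(G - Y)$, and $A(G - Y)$ has norm $O(1)$ on the range of $P$. The eigenvalue equations on $G - Y$ and on $Y$ give
\[
    \| P x|_{G - Y} \| = O(\| x|_Y \| / q) = O(\|b\| / q^2) .
\]
Thus the nonzero entries of $b$ equal $\beta(1 + O(q^{-2}))$ for some $\beta > 0$.

For $F \in \{G, G'\}$, the graph $F[Y]$ has maximum degree at most $\kappa$. Hence
\[
    b^\intercal (\rho I - A(F[Y]))^{-1} b = \frac{\|b\|^2}{\rho} + \frac{\beta^2}{\rho^2} \big( 2|E(F[L_{i + 1}])| + O(1/q) \big) .
\]
By Lemma \ref{switch_lemma}(ii), $G[L_{i + 1}]$ has at least as many edges as $\Gamma$. So it is isomorphic to $\Gamma$, and each of its vertices has exactly one neighbor in $Y \setminus L_{i + 1}$. This completes the induction.

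If $\kappa \mid N$, then the degrees force $G[L_p] \cong K_\kappa$. All the graphs of the resulting form are $\kappa$-connected by the first paragraph. They have equitable partitions with the same quotient matrix, so they have the same spectral radius and are all extremal.
\end{proof}

\end{document}
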